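\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sN}{\mathscr{N}}

\begin{document}
\title[Denominators of Witten zeta values]{On the denominators of Witten zeta values and of Bernoulli numbers of root systems}
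\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's volume formula says that the value of a Witten zeta-function at a positive even integer is a rational multiple of a power of $\pi$. We replace rationality by integrality. For every irreducible root system we prove a theorem of von Staudt--Clausen type for the associated Bernoulli numbers, and we show that at every prime it is optimal up to a bounded factor. For Witten's constants it is attained exactly at each prime exceeding the number of positive roots. The bad primes contribute an exponential factor, which we determine in all types; for $E_8$ its base is $2^{92}3^{39}5^{20}$. The optimality comes from a congruence between Bernoulli numbers of root systems and character sums over finite fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Let $\g$ be a complex simple Lie algebra, with root system $\Delta$ of rank $r$, Weyl group $W$, and $n$ positive roots. By Weyl's dimension formula, the sum of $(\dim\varphi)^{-s}$ over the finite dimensional irreducible representations $\varphi$ of $\g$ is
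\[
\zeta_W(s;\g)=K(\g)^s\sum_{\lambda\in P_{++}}\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,\lambda\rangle^{-s},
\qquad K(\g)=\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,\rho\rangle .
\]
Here $P_{++}$ is the set of strongly dominant weights and $\rho$ is the sum of the fundamental weights. The volume formula of Witten \cite{Wi} (see also Zagier \cite{Za}) gives
\begin{equation}\label{eq:witten}
\zeta_W(2k;\g)=C_W(2k,\g)\pi^{2kn},\qquad C_W(2k,\g)\in\Q\qquad(k\geq1).
\end{equation}

Komori, Matsumoto and Tsumura \cite{KMT3} gave each positive root its own exponent and introduced the Bernoulli numbers $B_{\bk}(\Delta)$ of a root system, where $\bk=(k_\alpha)$. They expressed the Weyl group symmetric zeta values through these numbers and proved that the numbers are rational. This yields their generalization \cite[Theorem 4.6]{KMT3} of \eqref{eq:witten}, and they obtained more explicit generating functions in \cite{KMTL,KMTP}. Other evaluations are due to Szenes \cite{Sz}, Brion and Vergne \cite{BV}, Gunnells and Sczech \cite{GS}, and Baldoni, Boysal and Vergne \cite{BBV}. Recent work concerns $q$-analogues \cite{MI} and the behaviour at $s=0$ \cite{AO}.

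For $\g=\mathfrak{sl}(2)$ much more than rationality is known. By the theorem of von Staudt and Clausen, the denominator of $B_{2k}$ is the product of the primes $p$ with $(p-1)\mid 2k$. The purpose of this paper is to find the corresponding statement for every $\g$. We write
\begin{equation}\label{eq:normal}
\zeta_W(2k;\g)=\Bigl(\frac{K(\g)}{M(\g)}\Bigr)^{2k}\frac{(2\pi)^{2kn}}{|W|\,(2kn)!}\,\widetilde C(2k,\g),
\end{equation}
where $M(\g)$ is the following integer:
\begin{gather*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\g&A_r&B_r&C_r&D_r\ (r\geq4)\\\hline
M(\g)&1&2^{r^2-2r+2}&2^{r^2-r}&2^{r^2-5r+8}
\end{array}\\
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\g&G_2&F_4&E_6&E_7&E_8\\\hline
M(\g)&2^23^3&2^{22}3^6&2^{16}3^9&2^{43}3^{18}&2^{92}3^{39}5^{20}
\end{array}
\end{gather*}
Let $v_p$ be the $p$-adic valuation and $s_p(N)$ the sum of the digits of $N$ in base $p$. Put
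\begin{equation}\label{eq:D}
D_r(N)=\prod_{p\leq N+1}p^{\min(r_p,\lfloor s_p(N)/(p-1)\rfloor)},\qquad
r_p=\begin{cases}r&\text{if }(p-1)\mid N,\\ r-1&\text{otherwise.}\end{cases}
\end{equation}
Thus $\widetilde C(2k,\mathfrak{sl}(2))=|B_{2k}|$, and $D_1(2k)$ is its denominator. We shall prove in Theorem \ref{thm:witten} that
\begin{align}
&D_r(2kn)\,\widetilde C(2k,\g)\in\Z&&\text{for every }k\geq1,\label{eq:main1}\\
&\liminf_{k\to\infty}v_p\bigl(\widetilde C(2k,\g)\bigr)\ \text{is finite}&&\text{for every prime }p,\label{eq:main2}\\
&\liminf_{k\to\infty}v_p\bigl(\widetilde C(2k,\g)\bigr)=-r&&\text{for every prime }p>n.\label{eq:main3}
\end{align}
By \eqref{eq:main2} no exponent in the table can be lowered, and by \eqref{eq:main3} neither can the exponent $r$ in \eqref{eq:D}. These statements are special cases of Theorems \ref{thm:int} and \ref{thm:opt}, which treat $B_{\bk}(\Delta)$ with unequal exponents as well. For $p\leq n$ we do not determine the finite number in \eqref{eq:main2}. It need not be $-r$ (Example \ref{eg:A2}).

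In type $A$, \eqref{eq:main1} follows quickly from the formula of Szenes. In the other types that formula involves high powers of the bad primes, that is, the primes dividing a coefficient of the highest root. The main problems are to find the true size of those powers, and to show that the many terms of the formula do not cancel $p$-adically. We know of no earlier solution of either problem for general $\g$.

In Section \ref{sec-2} we recall the formula of Szenes and study certain $p$-adic lattices, which account for $M(\g)$. The integrality theorem is proved in Section \ref{sec-3}. In Section \ref{sec-4} we obtain a congruence which extends $pB_k\equiv\sum_{u=0}^{p-1}u^k$. Its right-hand side is a sum of character sums attached to hyperplane arrangements over a finite field. In Section \ref{sec-5} we bound the valuations of these sums from above, by the theorems of Deligne and Stickelberger, and deduce the optimality. Section \ref{sec-6} contains examples.

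\section{Root systems, constant terms and connected lattices}\label{sec-2}

We keep the notation of \cite{KMT3} and refer to \cite{Bou} for root systems. Let $\Delta$ be an irreducible reduced root system in a Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\lambda_1,\dots,\lambda_r$, weight lattice $P$ and coroot lattice $Q^\vee$. Let $A$ be the set of positive coroots. We regard the elements of $Q^\vee$ as linear forms on $V$, and we index exponents by $A$. For a family $\bk=(k_a)_{a\in A}$ of positive integers put
\[
N=\sum_{a\in A}k_a,\qquad \binom{N}{\bk}=\frac{N!}{\prod_ak_a!},\qquad G=\prod_{a\in A}a^{-k_a}.
\]
When all $k_a\geq2$, we define for $\by\in V$
\begin{equation}\label{eq:defB}
\cB(\bk,\by)=\frac{(-1)^rN!}{(2\pi\sqrt{-1})^N}
\sum_{\substack{\lambda\in P\\ \langle a,\lambda\rangle\neq0\ (a\in A)}}e^{2\pi\sqrt{-1}\langle\by,\lambda\rangle}G(\lambda),
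\qquad \cB(\bk)=\cB(\bk,0).
\end{equation}
The series is $S(\bk,\by;\Delta)$ of \cite[Section 4]{KMT3}. It converges absolutely, and
\[
\cB(\bk)=(-1)^{n-r}\binom{N}{\bk}B_{\bk}(\Delta).
\]
If $\bk$ is even and $W$-invariant, the series at $\by=0$ is $|W|\zeta_r(\bk;\Delta)$, where $\zeta_r(\bk;\Delta)$ is the sum of $G$ over $P_{++}$.

By a \emph{basis} we mean a linearly independent sequence $\bV=(b_1,\dots,b_r)$ in $A$. Let $d_{\bV}$ be the index of its $\Z$-span in $Q^\vee$, and write
\[
a=\sum_{i=1}^rc_{ai}b_i,\qquad \iota_{\bV}(a)=\max\{i\mid c_{ai}\neq0\}.
\]
Fix a total order on $A$. Let $\sN$ be the set of bases such that
\begin{equation}\label{eq:nbc}
b_j=\min\{a\in A\mid \iota_{\bV}(a)\leq j\}\qquad(1\leq j\leq r).
\end{equation}
These are the bases without broken circuits. We denote by $\CT_{\bV}$ the constant term of the Laurent expansion in the region $|b_1|\ll\dots\ll|b_r|\ll1$.

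Call $\by$ \emph{generic} if it lies on no $Q^\vee$-translate of a hyperplane spanned by coroots. For such $\by$ we consider the meromorphic function
\[
T_{\bV}(\by)=\frac1{d_{\bV}}\sum_{\by'}e^{\by'}\prod_{i=1}^r\frac1{e^{b_i}-1}
\]
on $V\otimes\mathbb C$, where $\by'$ runs over the elements of $\by+Q^\vee$ in $\sum_i(0,1)b_i$.

\begin{theorem}[Szenes \cite{Sz}; see also \cite{BV,BBV}]\label{thm:Sz}
If all $k_a\geq2$ and $\by$ is generic, then
\[
\cB(\bk,\by)=N!\sum_{\bV\in\sN}\CT_{\bV}\bigl(G\,b_1\cdots b_r\,T_{\bV}(\by)\bigr).
\]
\end{theorem}

We rewrite this by means of Weyl chambers. Let $W_{\bV}$ be the set of $w\in W$ such that $b_1,\dots,b_r\in wA$, and put
\[
\rho_{\bV,w}=\frac{b_1\cdots b_r}{d_{\bV}\,(w\alpha_1^\vee)\cdots(w\alpha_r^\vee)}.
\]

\begin{proposition}\label{prop:chamber}
We have $\sum_{w\in W_{\bV}}\rho_{\bV,w}=1$. Moreover there are signs $\gamma_{w,i}=\pm w\alpha_i^\vee$ such that, whenever all $k_a\geq2$,
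\begin{equation}\label{eq:chamber}
\cB(\bk)=\sum_{\bV\in\sN}\sum_{w\in W_{\bV}}\sum_{\bj}\binom N{\bj}B_{j_1}\cdots B_{j_r}
\CT_{\bV}\bigl(\rho_{\bV,w}\,G\,\gamma_{w,1}^{j_1}\cdots\gamma_{w,r}^{j_r}\bigr).
\end{equation}
Here $\bj$ runs over the $r$-tuples of nonnegative integers with sum $N$.
\end{proposition}

\begin{proof}
The chambers indexed by $W_{\bV}$ subdivide the cone $\{b_1,\dots,b_r\geq0\}$. Passing to dual cones respects linear relations among indicator functions, and turns cones of lower dimension into cones containing a line. The Laplace transform, extended to a valuation with values in rational functions, vanishes on the latter (see \cite{Bar}). Hence
\begin{equation}\label{eq:dual}
\frac{d_{\bV}}{b_1\cdots b_r}=\sum_{w\in W_{\bV}}\frac1{(w\alpha_1^\vee)\cdots(w\alpha_r^\vee)},
\end{equation}
which is the first assertion.

Evaluate $T_{\bV}(\by)$ at a general point $z$. As a function of $\by\in V/Q^\vee$, it has Fourier coefficients $\prod_i\langle b_i,z-2\pi\sqrt{-1}\lambda\rangle^{-1}$, where $\lambda\in P$. So \eqref{eq:dual} gives, for generic $\by$,
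\[
b_1\cdots b_r\,T_{\bV}(\by)=\sum_{w\in W_{\bV}}\rho_{\bV,w}\prod_{i=1}^r
\frac{w\alpha_i^\vee\exp(\{\langle\by,w\lambda_i\rangle\}w\alpha_i^\vee)}{\exp(w\alpha_i^\vee)-1}.
\]
We insert this in Theorem \ref{thm:Sz}. Only the part of degree $N$ of the last product contributes. Now let $\by\to0$ along a general ray. Each fractional part tends to $0$ or $1$, and $B_j(1)=(-1)^jB_j$.
\end{proof}

Next we fix a prime $p$. A finite family of nonzero vectors is \emph{connected} if any two members lie in a common circuit, that is, a minimal dependent subfamily. We use the following standard fact \cite{Ox}. Choose a basis in the family, and join two basis vectors when both occur in the expansion of some member. Then the family is connected if and only if this graph is connected. For instance $A$ is connected, since the sum of two adjacent simple coroots is a coroot.

Let $L$ be a $\Z_p$-lattice in $Q^\vee\otimes\Q_p$. For a coroot $a$, let $\nu_L(a)$ be the largest integer such that $p^{-\nu_L(a)}a\in L$, and let $\bar a$ be the image of this vector in $L/pL$. We call $L$ \emph{connected} if $\min_a\nu_L(a)=0$ and the family $\bar A_L=(\bar a)_{a\in A}$ spans $L/pL$ and is connected. Such a lattice contains $Q^\vee$ and is determined by $\nu_L$. An example is $Q^\vee\otimes\Z_p$. These lattices are the vertices of a tropical linear space, and are closely related to the stable lattices of \cite{KT}; see also \cite{Sp}. We shall need no results from that theory.

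Let $\sum_ih_i\alpha_i^\vee$ be the highest coroot, and put
\[
\nu_i(a)=v_p\bigl(\gcd(h_i,\langle a,\lambda_i\rangle)\bigr).
\]
The prime $p$ is \emph{good} if it divides no $h_i$. Suppose that $r$ independent coroots take integral values at $t\in V$. Then $t$ is a vertex of an alcove, so
\begin{equation}\label{eq:alcove}
t\in P\quad\text{or}\quad t\in w\lambda_i/h_i+P\quad\text{for some }w\in W\text{ and some }i.
\end{equation}
In the second case $t$ has order $h_i$ in $V/P$. In particular a good prime divides no $d_{\bV}$.

\begin{lemma}\label{lm:dom}
Let $L\neq Q^\vee\otimes\Z_p$ be connected.

{\rm(i)} For $b\in A$, the number $p^{\nu_L(b)}$ divides a nonzero coefficient of some coroot of the same length as $b$.

{\rm(ii)} There are $w\in W$ and $i$ such that $h_i>1$ is a power of $p$ and $\nu_L(wa)\leq\nu_i(a)$ for all coroots $a$.
\end{lemma}

\begin{proof}
Let $d=\nu_L(b)>0$, and choose $a_0\in A$ with $\nu_L(a_0)=0$. Take a circuit containing $\bar a_0$ and $\bar b$, remove $\bar a_0$, and extend what remains to a basis of $L/pL$ inside $\bar A_L$. The corresponding coroots form a basis $\bV$ containing $b$. Let $t\in V$ be the member of the dual basis which corresponds to $b$. The vectors $p^{-\nu_L(b_i)}b_i$ form a $\Z_p$-basis of $L$, and $\bar b$ occurs in the expansion of $\bar a_0$. Therefore
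\begin{equation}\label{eq:t}
v_p(\langle a,t\rangle)\geq\nu_L(a)-d\quad(a\in A),\qquad v_p(\langle a_0,t\rangle)=-d.
\end{equation}
Since $t$ is orthogonal to $r-1$ independent coroots, it equals $w\lambda_j/\langle b,w\lambda_j\rangle$ for some $w$ and $j$. Thus $p^d$ divides $\langle w^{-1}b,\lambda_j\rangle$, which proves (i).

For (ii), choose $b$ so that $d$ is maximal. After multiplying $t$ by an integer prime to $p$, we may assume by \eqref{eq:t} that it has order $p^d$ in $V/P$. By \eqref{eq:alcove}, $t\in w\lambda_i/h_i+P$ for some $w$ and some $i$ with $h_i=p^d$. Hence
\[
\nu_L(wa)\leq\min\bigl(d,\,d+v_p(\langle wa,t\rangle)\bigr)=\nu_i(a).\qedhere
\]
\end{proof}

So there are finitely many connected lattices, and only one if $p$ is good. We define
\begin{equation}\label{eq:c}
c_p(\bk)=\max_{L\ \mathrm{connected}}\ \sum_{a\in A}k_a\nu_L(a),\qquad M(\bk)=\prod_pp^{c_p(\bk)}.
\end{equation}
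A connected lattice attaining the maximum is called \emph{extremal} for $\bk$.

\begin{proposition}\label{prop:table}
Let $k_a=k$ for the long coroots and $k_a=l$ for the short coroots, all coroots being long in the simply laced types. Then $M(\bk)$ is as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l@{\qquad}c|l}
A_r&1&F_4&2^{\max(18k+4l,\,4k+6l)}3^{3k+3l}\\
B_r&2^{rk+(r-1)(r-2)l}&E_6&2^{16k}3^{9k}\\
C_r&2^{r(r-1)k}&E_7&2^{43k}3^{18k}\\
D_r&2^{(r^2-5r+8)k}&E_8&2^{92k}3^{39k}5^{20k}\\
G_2&2^{k+l}3^{3k}&&
\end{array}
\]
In particular $M(k,\dots,k)=M(\g)^k$.
\end{proposition}

\begin{proof}
Put $\gamma_j=\alpha_j^\vee$, let $-\gamma_0$ be the highest coroot, and put $h_0=1$. Suppose that $h_i>1$ is a power of $p$. The coroots $a$ with $h_i\mid\langle a,\lambda_i\rangle$ form a system $\Phi_i$ with simple system $(\gamma_j)_{0\leq j\leq r,\,j\neq i}$. Let $L_i$ be the lattice with basis $(\gamma_j/h_i)_{j\neq i}$. For a coroot $a=\sum_{j\geq1}a_j\gamma_j$ we have, with $a_0=0$,
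\begin{equation}\label{eq:coord}
a=\sum_{j\neq i}(h_ia_j-a_ih_j)\frac{\gamma_j}{h_i}.
\end{equation}
As $a$ is primitive, this gives $\nu_{L_i}=\nu_i$. The sums of adjacent $\gamma_j$ connect the basis vectors within each component of $\Phi_i$. The coroot $\gamma_i$ connects all those with $p\nmid h_j$. Hence $L_i$ is connected if every component contains a $\gamma_j$ with $p\nmid h_j$.

If $h_i=p$, the bound in Lemma \ref{lm:dom} (ii) for $\sum_ak_a\nu_L(a)$ is the sum of $k_a$ over $A\cap\Phi_i$. We read the systems $\Phi_i$ from the extended Dynkin diagram of the coroots. There are none in type $A$. For $\Delta=C_r$, Lemma \ref{lm:dom} (i) shows that $\nu_L$ vanishes on the short coroots, so only $\Phi_r$, the system of all long coroots, matters. For $\Delta=B_r$ the systems are $C_i\times C_{r-i}$, and $i=1$ is best. For $\Delta=D_r$ they are $D_i\times D_{r-i}$ with $2\leq i\leq r-2$, and $i=2$ is best. In the exceptional types they are the following:
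\[
\begin{array}{c|lll}
&p=2&p=3&p=5\\\hline
G_2&A_1A_1&A_2&\\
F_4&C_3A_1,\ B_4&A_2A_2&\\
E_6&A_5A_1&A_2A_2A_2&\\
E_7&D_6A_1,\ A_7&A_5A_2&\\
E_8&E_7A_1,\ D_8&E_6A_2,\ A_8&A_4A_4
\end{array}
\]
In all these cases the criterion for connectedness holds. Counting coroots proves the proposition, except for $p=2$ in types $F_4$, $E_7$ and $E_8$, where $h_i=4$ also occurs.

For $h_i=4$ the data are as follows:
\[
\begin{array}{c|cccc}
\Delta&F_4&E_7&E_8&E_8\\\hline
\Phi_i=\{\nu_i=2\}&A_3A_1&A_3A_3A_1&A_7A_1&D_5A_3\\
\{\nu_i\geq1\}&B_4&D_6A_1&E_7A_1&D_8\\
\sum_ak_a\nu_i(a)&18k+5l&44k&93k&82k
\end{array}
\]
In the first three columns the component $A_1$ of $\Phi_i$ is $\{\pm\gamma_*\}$, with $h_*=2$. Replace the basis vector $\gamma_*/4$ of $L_i$ by $\gamma_*/2$. By \eqref{eq:coord} this lowers $\nu(\gamma_*)$ to $1$ and changes no other value. The new lattice is connected, because $\bar\gamma_*$ now occurs in $\bar\gamma_i$. Thus $18k+4l$, $43k$ and $92k$ are attained.

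These three columns give nothing larger. In type $F_4$ the coroot $\gamma_*$ is short, so its value is at most $1$ by Lemma \ref{lm:dom} (i). In types $E_7$ and $E_8$ a larger value would force $w^{-1}L=L_i$. But \eqref{eq:coord} shows that in $L_i/2L_i$ the vector $\bar\gamma_*$ occurs in no other member of $\bar A_{L_i}$, so $L_i$ is not connected. Comparison with the cases $h_i=2$ completes the proof.
\end{proof}

Lastly we relate connected lattices to constant terms. Fix $\bk$ and a basis $\bV$. For $x\in\R^r$, the rule
\[
\nu_x\Bigl(\sum_{\bj}u_{\bj}b_1^{j_1}\cdots b_r^{j_r}\Bigr)=\min_{\bj}\bigl(v_p(u_{\bj})+j_1x_1+\dots+j_rx_r\bigr)
\]
defines a valuation on $\Q_p(b_1,\dots,b_r)$. Put
\[
\phi(x)=\sum_{a\in A}k_a\nu_x(a)-N\min_{a\in A}\nu_x(a).
\]
Let $\mathcal P_N$ be the set of homogeneous polynomials of degree $N$ in the coroots with integer coefficients. Then
\begin{equation}\label{eq:phi}
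\nu_x(GF)\geq-\phi(x)\qquad(F\in\mathcal P_N).
\end{equation}
Both sides depend only on the class of $x$ in $\R^r/\R(1,\dots,1)$.

Let $\iota:A\to\{1,\dots,r\}$ satisfy $c_{a,\iota(a)}\neq0$ for all $a$. The inequalities
\begin{equation}\label{eq:cell}
v_p(c_{ai})+x_i\geq v_p(c_{a,\iota(a)})+x_{\iota(a)}\qquad(a\in A,\ i\neq\iota(a),\ c_{ai}\neq0)
\end{equation}
define a polyhedron $\sigma=\sigma(\bV,\iota)$ in $\R^r/\R(1,\dots,1)$. We call it a \emph{cell} if they can all hold strictly. Let $g$ be a homogeneous rational function of degree $0$ whose denominator is a product of coroots. Expand each $1/a$ as a geometric series with leading term $(c_{a,\iota(a)}b_{\iota(a)})^{-1}$. These series converge for $\nu_x$ at every interior point $x$ of the cell. We denote the resulting constant term of $g$ by $\CT_\sigma(g)\in\Q_p$. It does not depend on $x$, and
\begin{equation}\label{eq:cauchy}
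v_p(\CT_\sigma(g))\geq\nu_x(g)\qquad(x\in\sigma).
\end{equation}
This is clear in the interior, and follows on the boundary by continuity. Note that $\sigma_{\bV}=\sigma(\bV,\iota_{\bV})$ is a cell, whose constant term is $\CT_{\bV}$.

\begin{lemma}\label{lm:cell}
{\rm(i)} Every cell has a vertex. Each vertex has a representative $x\in\Z^r$ such that $L=\bigoplus_i\Z_pp^{-x_i}b_i$ is connected, and then $\phi(x)=\sum_ak_a\nu_L(a)\leq c_p(\bk)$.

{\rm(ii)} At the midpoint of a bounded edge of a cell we have $\phi<c_p(\bk)$.
\end{lemma}

\begin{proof}
Since $A$ is connected, so is the graph formed by the pairs $\{i,\iota(a)\}$ in \eqref{eq:cell}. Hence the cell contains no line, and has a vertex. At a vertex, the pairs for which equality holds form a connected graph. So all $x_i-x_j$ are integers, and the representative with $\min_a\nu_x(a)=0$ is integral. For it we have $\nu_L(a)=\nu_x(a)$. If equality holds for $(a,i)$, both $\bar b_i$ and $\bar b_{\iota(a)}$ occur in $\bar a$. This proves (i).

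On the cell each $\nu_x(a)$ is affine, so $\phi$ is convex. Along an edge, the graph of equalities has two components. The direction of the edge is therefore the indicator vector of a nonempty proper subset $J$ of $\{1,\dots,r\}$. In this direction $\nu_x(a)$ has slope $1$ or $0$, according as $\iota(a)\in J$ or not. Both cases occur, since $\iota(b_i)=i$. Thus $\sum_ak_a\nu_x(a)$ has slope strictly between $0$ and $N$, while the slopes of $N\min_a\nu_x(a)$ are $0$ or $N$. Hence $\phi$ is not constant on the edge, and (ii) follows from convexity and (i).
\end{proof}

\section{A theorem of von Staudt--Clausen type}\label{sec-3}

We can now bound the denominators. The use of digit sums below is familiar from the study of Bernoulli numbers of higher order and of Bernoulli polynomials; compare \cite{Ca,KS}.

\begin{lemma}\label{lm:int}
For $\bV\in\sN$, $w\in W_{\bV}$ and $F\in\mathcal P_N$ we have
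$M(\bk)\CT_{\bV}(\rho_{\bV,w}GF)\in\Z$.
\end{lemma}

\begin{proof}
The constant term is rational. Fix $p$, and let $x$ be a vertex of $\sigma_{\bV}$. The matrix which expresses the $w\alpha_j^\vee$ in terms of the $b_i$ has determinant $\pm1/d_{\bV}$. Expanding this determinant, we find
\[
-v_p(d_{\bV})\geq\sum_j\nu_x(w\alpha_j^\vee)-\sum_ix_i,
\]
that is, $\nu_x(\rho_{\bV,w})\geq0$. By \eqref{eq:phi}, \eqref{eq:cauchy} and Lemma \ref{lm:cell} (i), the constant term has valuation at least $-c_p(\bk)$.
\end{proof}

\begin{theorem}\label{thm:int}
Let $\Delta$ be irreducible and let all $k_a\geq2$. Then
\[
D_r(N)\,M(\bk)\binom N{\bk}B_{\bk}(\Delta)\in\Z .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:chamber} and Lemma \ref{lm:int}, $M(\bk)\cB(\bk)$ is an integral linear combination of the numbers $\binom N{\bj}B_{j_1}\cdots B_{j_r}$. Fix $\bj$ and $p$, and let $d$ be the number of factors $B_{j_i}$ which are not $p$-integral. Each such factor has valuation $-1$, and its index is a positive multiple of $p-1$. Hence $d\leq r_p$, and
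\[
v_p\binom N{\bj}=\frac{\sum_is_p(j_i)-s_p(N)}{p-1}\geq d-\frac{s_p(N)}{p-1}.
\]
So the valuation of our number is at least $-r_p$ and at least $-s_p(N)/(p-1)$.
\end{proof}

\section{Sums over finite fields and congruences}\label{sec-4}

In this section we fix a prime $p$ and an integer $m\geq1$, and put $R=\Z/p^m\Z$. For a power $q$ of $p$, let $\Z_q$ be the ring of Witt vectors of $\F_q$. We write $[u]\in\Z_q$ for the Teichm\"uller representative of $u\in\F_q$.

Let $\cH$ be a set of affine hyperplanes defined over $\F_p$ in an affine space of dimension $d$, and let $U$ be its complement. Put $\cO(U)=R[z_1,\dots,z_d][1/\delta]$, where $\delta$ is the product of lifts of the equations of the hyperplanes. This ring does not depend on the lifts. We call $g\in\cO(U)$ \emph{closed} if all its partial derivatives vanish.

The closed functions are exactly the sums of functions
\begin{equation}\label{eq:closed}
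p^if^{p^{m-i}}\qquad(0\leq i<m,\ f\in\cO(U)).
\end{equation}
Indeed, after multiplication by a power of $\delta^{p^m}$ a closed function becomes a closed polynomial, and each term of such a polynomial is a multiple of a function \eqref{eq:closed}. This is a standard description of the Witt vectors of $\cO(U)/p$; compare \cite{IR}. The function \eqref{eq:closed} depends only on $f$ modulo $p$. Consequently a closed function has a well-defined value in $\Z_q/p^m\Z_q$ at each point of $U(\F_q)$. It can also be pulled back along affine maps defined over $\F_p$, independently of all lifts.

For $\xi\in\F_p^d$, let $U_\xi$ be the complement of those hyperplanes which pass through $\xi$, translated to the origin. For closed $g$, let $g_\xi$ be the coefficient of $t^0$ in $g(\xi+tz)\in\cO(U_\xi)((t))$. It is closed and homogeneous of degree $0$.

We need to keep track of degrees. Say that $g$ has \emph{size} at most $D$, where $D\geq1$, if $g=h/\delta^e$ with $e\leq D$ and $\deg h\leq D$. The operations used below are changes of lifts or coordinates, restriction to hyperplanes, passage to $g_\xi$, the decomposition \eqref{eq:closed}, partial fractions, arbitrary sums, and products of boundedly many factors. Each of them multiplies a bound for the size by a constant depending only on $p$, $m$ and $d$, and they are nested only boundedly often. In the next two lemmas, ``$q$ is large'' means that $q\geq CD$, where $D$ bounds the size of $g$ and $C$ depends only on $p$, $m$ and the dimension.

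We have $\sum_{u\in\F_q}[u]^e\equiv0\pmod q$ for $0\leq e<q-1$. Hence, for closed $g$ and large $q$,
\begin{equation}\label{eq:line}
\sum_{u\in U(\F_q)}g(u)=0\quad\text{if the hyperplanes are all parallel to one line,}
\end{equation}
because $g$ is then a polynomial in a coordinate along that line.

\begin{lemma}\label{lm:affine}
If $g$ is closed and $q$ is large, then
\[
\sum_{u\in U(\F_q)}g(u)=\sum_{\xi\in\F_p^d}\ \sum_{u\in U_\xi(\F_q)}g_\xi(u).
\]
\end{lemma}

\begin{proof}
Let $\Theta(\cH,g)$ be the difference of the two sides. We use induction on $d$, the case $d=0$ being trivial. Suppose that $g$ is a closed function for $\cH\setminus\{H\}$, and let $\cH^H$ be the arrangement induced on $H$. Separating the points of $H$ in each sum, we get
\[
\Theta(\cH,g)=\Theta(\cH\setminus\{H\},g)-\Theta(\cH^H,g|_H).
\]
The last term vanishes by induction. So we may delete any hyperplane along which $g$ has no pole.

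By partial fractions, every element of $\cO(U)/p$ is a sum of Laurent monomials $\mu$. Each is a monomial in some system of affine coordinates over $\F_p$, with poles only along members of $\cH$. The addition law of Witt vectors gives
\[
\Bigl(\sum\mu\Bigr)^{p^e}=\sum\mu^{p^e}+\sum_{j=1}^ep^jS_j^{p^{e-j}},
\]
where $S_j$ is an integral form of degree $p^j$ in the $\mu$. By descending induction on $i$, each function \eqref{eq:closed} is therefore a sum of functions $p^{i'}\mu^{p^{m-i'}}$.

Thus we may assume that $g$ is a multiple of $z_1^{j_1}\cdots z_d^{j_d}$, and that $\cH$ consists of the hyperplanes $z_i=0$ with $j_i<0$. If some $j_i\geq0$, all the sums vanish by \eqref{eq:line}. Suppose that all $j_i<0$. The left-hand side then vanishes by orthogonality of characters. On the right $g_0=0$, and the terms with $\xi\neq0$ vanish by \eqref{eq:line}.
\end{proof}

Now let $\bar A$ be a totally ordered spanning family of nonzero linear forms on $\F_p^r$. We define $\sN(\bar A)$ by the rule \eqref{eq:nbc}, using expansions over $\F_p$. For $\bV\in\sN(\bar A)$, choose lifts $z_1,\dots,z_r$ of its members and put $t_i=z_i/z_{i+1}$. A lift of any member of $\bar A$, divided by $z_r$, is invertible in
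\begin{equation}\label{eq:ring}
R[[t_1,\dots,t_{r-1}]][(t_1\cdots t_{r-1})^{-1}],
\end{equation}
since it is invertible modulo $p$. So a closed homogeneous function $g$ of degree $0$ with poles along $\bar A$ has an expansion in this ring. Let $\overline{\CT}_{\bV}(g)$ be its constant term.

\begin{lemma}\label{lm:proj}
Let $U\subset\mathbb P^{r-1}$ be the complement of the hyperplanes defined by $\bar A$. For $g$ as above and large $q$,
\[
\sum_{u\in U(\F_q)}g(u)=(-1)^{r-1}\sum_{\bV\in\sN(\bar A)}\overline{\CT}_{\bV}(g).
\]
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Let $\bar a_0$ be the least member of $\bar A$, and apply Lemma \ref{lm:affine} in the affine space $\bar a_0=1$. Let $\bar A_\xi$ consist of the forms which vanish at $\xi$. By \eqref{eq:line}, only those $\xi$ for which $\bar A_\xi$ has rank $r-1$ contribute. For such $\xi$, homogeneity and induction show that the contribution is
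\[
(q-1)(-1)^{r-2}\sum_{\bV'\in\sN(\bar A_\xi)}\overline{\CT}_{\bV'}(g_\xi).
\]
The elements of $\sN(\bar A)$ are exactly the sequences $\bV=(\bV',\bar a_0)$ arising here. Passing to $g_\xi$ amounts to taking the constant term in $t_{r-1}$, so $\overline{\CT}_{\bV'}(g_\xi)=\overline{\CT}_{\bV}(g)$. Finally $q-1=-1$ in $R$.
\end{proof}

We return to the root system. For a connected lattice $L$, regard $L/pL$ as the space of linear forms on $\mathbb P^{r-1}$, and let $U_L$ be the complement of the hyperplanes defined by $\bar A_L$. For $\chi\in Q^\vee/pQ^\vee$, let $\chi_L$ be its image in $L/pL$. We put
\[
f_{L,\chi}=\chi_L^N\prod_{a\in A}\bar a^{-k_a},\qquad
\Sigma_q(\bk)=(-1)^{r-1}\sum_{L}\sum_{\chi\in Q^\vee/pQ^\vee}\sum_{u\in U_L(\F_q)}[f_{L,\chi}(u)],
\]
where $L$ runs over the extremal lattices for $\bk$. The Frobenius map permutes $U_L(\F_q)$, so
\begin{equation}\label{eq:frob}
\Sigma_q(p\bk)=\Sigma_q(\bk).
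\end{equation}

\begin{theorem}\label{thm:cong}
There is a constant $C=C(p,m,r)$ with the following property. If $p^m$ divides every $k_a$, and $q\geq CN$ is a power of $p$, then
\[
p^{\,r+c_p(\bk)}\cB(\bk)\equiv\Sigma_q(\bk)\pmod{p^m}.
\]
\end{theorem}

\begin{proof}
Write $c=c_p(\bk)$, and let $\chi$ run over representatives of $Q^\vee/pQ^\vee$.

(Step 1.) We first remove the Bernoulli numbers. For $j\geq0$, the formula for sums of powers reads
\[
\sum_{u=0}^{p-1}u^j=pB_j+j\sum_{i=1}^j\binom{j-1}{i-1}\frac{p^i}{i(i+1)}\,pB_{j-i},
\]
and the right-hand side lies in $pB_j+j\Z_p$. Also $j_i\binom N{\bj}$ is divisible by $N$, hence by $p^m$. Multiply \eqref{eq:chamber} by $p^{r+c}$. By Lemma \ref{lm:int} we may replace each $pB_{j_i}$ by $\sum_uu^{j_i}$, modulo $p^m$. The sum over $\bj$ then becomes
\[
\sum_{0\leq u_1,\dots,u_r<p}p^c\CT_{\bV}\bigl(\rho_{\bV,w}G\,(u_1\gamma_{w,1}+\dots+u_r\gamma_{w,r})^N\bigr).
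\]
The linear forms here represent $Q^\vee/pQ^\vee$, and a change of representative changes $\chi^N$ by an element of $p^m\mathcal P_N$. Using Lemma \ref{lm:int} again, together with $\sum_w\rho_{\bV,w}=1$, we obtain
\begin{equation}\label{eq:step1}
p^{r+c}\cB(\bk)\equiv\sum_\chi\sum_{\bV\in\sN}p^c\CT_{\sigma_{\bV}}(G\chi^N)\pmod{p^m}.
\end{equation}

(Step 2.) We distribute the terms among the extremal lattices. Let $L$ be extremal and $\bV\in\sN(\bar A_L)$, regarded as a sequence in $A$. Let $\iota_{\bV,L}(a)$ be the largest $i$ such that $\bar b_i$ occurs in $\bar a$. Put
\[
\sigma_{\bV,L}=\sigma(\bV,\iota_{\bV,L}),\qquad x_L=(\nu_L(b_i))_i,\qquad \eta=(r,r-1,\dots,1).
\]
For small $\varepsilon>0$ the point $x_L+\varepsilon\eta$ satisfies \eqref{eq:cell} strictly, so $\sigma_{\bV,L}$ is a cell. As $L$ is connected, $x_L$ is a vertex of it. We claim that
\begin{equation}\label{eq:step2}
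\sum_{\bV\in\sN}p^c\CT_{\sigma_{\bV}}(G\chi^N)\equiv\sum_{L}\sum_{\bV\in\sN(\bar A_L)}p^c\CT_{\sigma_{\bV,L}}(G\chi^N)\pmod{p^m}.
\end{equation}

Call a cell \emph{negligible} if $\phi\leq c-m$ somewhere on it. By \eqref{eq:phi} and \eqref{eq:cauchy}, such a cell contributes $0$ modulo $p^m$. The number $c$, and the values of $\phi$ at vertices and at midpoints of bounded edges, lie in $\frac12p^m\Z$. Since $\frac12p^m\geq m$, Lemma \ref{lm:cell} shows that a cell which is not negligible has no bounded edge. It is therefore a cone, and its vertex gives an extremal lattice.

Suppose that $\bV\in\sN$ and that $\sigma_{\bV}$ is not negligible. Let $L$ be the lattice at its vertex. By \eqref{eq:cell}, the basis vector of index $\iota_{\bV}(a)$ occurs in $\bar a$, and no later one can occur. Thus $\iota_{\bV,L}=\iota_{\bV}$. It follows that $\bV\in\sN(\bar A_L)$ and $\sigma_{\bV,L}=\sigma_{\bV}$.

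Conversely, suppose that $\sigma_{\bV,L}$ is not negligible. Being a cone with vertex $x_L$, it contains $x_L+t\eta$ for all $t>0$. Letting $t\to\infty$ in \eqref{eq:cell}, we get $\iota_{\bV,L}=\iota_{\bV}$, and so $\bV\in\sN$. The terms which are not negligible are thus the same on both sides of \eqref{eq:step2}.

(Step 3.) If $L$ is extremal, then
\[
g=p^cG\chi^N=\chi^N\prod_{a\in A}\bigl(p^{-\nu_L(a)}a\bigr)^{-k_a}
\]
is a $p^m$-th power. In the coordinates $z_i=p^{-\nu_L(b_i)}b_i$ it defines a closed function of size $O(N)$, whose value at $u$ is $[f_{L,\chi}(u)]$ modulo $p^m$. The ratio of each geometric series defining $\CT_{\sigma_{\bV,L}}$ is the sum of an integral polynomial in the $t_i$ without constant term and $p$ times an integral Laurent polynomial. These series therefore also give the expansion in \eqref{eq:ring}, and $\CT_{\sigma_{\bV,L}}(g)\equiv\overline{\CT}_{\bV}(g)$ modulo $p^m$. The theorem follows from \eqref{eq:step1}, \eqref{eq:step2} and Lemma \ref{lm:proj}.
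\end{proof}

\begin{remark}
Together with \eqref{eq:frob}, the theorem gives a congruence of Kummer type. If $p^m$ divides every $k_a$, then
$p^{r+pc_p(\bk)}\cB(p\bk)\equiv p^{r+c_p(\bk)}\cB(\bk)\pmod{p^m}$.
\end{remark}

\section{Optimality and Witten's volume formula}\label{sec-5}

The sum $\Sigma_q(\bk)$ is often divisible by $p$, for instance because of the action of $W$. We overcome this by recognizing a sequence of such sums as the power sums of finitely many numbers of bounded valuation. Character sums of arrangements were studied cohomologically by Loeser \cite{Lo}, and our use of Gauss sums follows the method of Ax \cite{Ax}. Let $e_1,\dots,e_r$ be the exponents of $W$.

\begin{lemma}\label{lm:weil}
Let all $k_a\geq1$. There is an integer $\beta\geq1$ with the following property. For each power $q>N+1$ of $p$ there are $\omega_1,\dots,\omega_\beta\in\overline{\Q}_p$ such that
\[
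0\leq v_p(\omega_i)\leq v_p\binom N{\bk},\qquad
\Sigma_{q^j}\Bigl(\frac{q^j-1}{q-1}\bk\Bigr)=\omega_1^j+\dots+\omega_\beta^j\quad(j\geq1).
\]
If $p$ is good, then $\beta=\prod_i(e_ip-1)$.
\end{lemma}

\begin{proof}
Fix an embedding $\overline{\Q}\subset\overline{\Q}_p$, and put $\ell_j=(q^j-1)/(q-1)$. The extremal lattices for $\bk$ and for $\ell_j\bk$ are the same. Fix one of them, and fix $\chi$ with $\chi_L\neq0$. Let $U=U_L\setminus\{\chi_L=0\}$ and $f=f_{L,\chi}$. The corresponding part of $\Sigma_{q^j}(\ell_j\bk)$ is
\[
S_j=(-1)^{r-1}\sum_{u\in U(\F_{q^j})}[f(u)]^{\ell_j},
\]
and $f(u)^{\ell_j}$ is the norm of $f(u)$ to $\F_q$.

We use the following standard facts \cite{De1,De2,Il}. Let $U$ be smooth and affine of dimension $d$ over $\F_q$, and the complement of a divisor with simple normal crossings in a smooth projective variety. Let $\mathcal L$ be a Kummer sheaf on $U$ with nontrivial monodromy along each boundary component. Then $H^i_c(U_{\overline{\F}_q},\mathcal L)=0$ for $i\neq d$. The group $H^d_c$ is pure of weight $d$, and its dimension is $(-1)^d\mathrm{Eu}(U)$, where $\mathrm{Eu}$ is the Euler characteristic.

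In our case we obtain the compactification by blowing up, in order of increasing dimension, the nonempty intersections $X$ of the hyperplanes removed from $\mathbb P^{r-1}$. Let $N_X$ be the sum of the $k_a$ for which $\bar a$ vanishes on $X$. The order of $f$ along the component belonging to $X$ is $N-N_X$ if $\chi_L$ vanishes on $X$, and $-N_X$ otherwise. The first number is positive because $\bar A_L$ spans, and the second is negative. Both have absolute value less than $q-1$. So the Kummer sheaf attached to $f$ and the Teichm\"uller character satisfies the hypothesis.

By the trace formula, $S_j=\sum\omega^j$, where $\omega$ runs over $(-1)^{r-1}\mathrm{Eu}(U)$ algebraic numbers. The complex conjugate of $\omega$ is $\bar\omega=q^{r-1}/\omega$. Since the $S_j$ are integral, the poles of $\sum_jS_jT^j$ show that $v_p(\omega)\geq0$.

For the upper bound we estimate the complex conjugate
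\[
\bar S_j=\frac{(-1)^{r-1}}{q^j-1}\sum_{u\in\F_{q^j}^r}[\chi_L(u)]^{\ell_j(q-1-N)}\prod_{a\in A}[\bar a(u)]^{\ell_jk_a}.
\]
For $0<e<q^j-1$, expand the function $u\mapsto[u]^e$ on $\F_{q^j}$ in additive characters. The coefficients are Gauss sums divided by $q^j$. By Stickelberger's theorem their valuations are at least $-s_p(e)/(p-1)$. The sum of an additive character over $\F_{q^j}^r$ is $0$ or $q^{jr}$. Moreover
\[
s_p(\ell_jk_a)=js_p(k_a),\qquad s_p(\ell_j(q-1-N))=j\bigl((p-1)v_p(q)-s_p(N)\bigr).
\]
Hence
\[
v_p(\bar S_j)\geq j\Bigl((r-1)v_p(q)-\frac{\sum_as_p(k_a)-s_p(N)}{p-1}\Bigr)
=j\Bigl((r-1)v_p(q)-v_p\binom N{\bk}\Bigr).
\]
Looking at the poles of $\sum_j\bar S_jT^j$, we get $v_p(\bar\omega)\geq(r-1)v_p(q)-v_p\binom N{\bk}$. This is the required bound for $v_p(\omega)$.

We now collect the numbers $\omega$ for all $L$ and $\chi$. Their total number $\beta$ is independent of $q$. If $\chi$ is a coroot with $\nu_L(\chi)=0$, then $U=U_L$, and $(-1)^{r-1}\mathrm{Eu}(U_L)$ is Crapo's beta invariant of $\bar A_L$. This invariant is positive for a connected family \cite{Cr}. Hence $\beta\geq1$.

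If $p$ is good, then $L=Q^\vee\otimes\Z_p$, and $\bar A_L$ has the same independent subfamilies as $A$. Let $X$ run over the linear subspaces cut out by subfamilies, and let $\mu$ be the M\"obius function. Then $\sum_X\mu(X)T^{\operatorname{codim}X}=\prod_i(1-e_iT)$ by \cite{OT}; in particular $\sum_X\mu(X)=0$. Inclusion and exclusion in the affine space $\chi_L=1$ show that $\mathrm{Eu}(U)$ is the sum of $\mu(X)$ over those $X$ on which $\chi_L\neq0$. Therefore
\[
\beta=(-1)^{r-1}\sum_X\mu(X)\bigl(p^r-p^{\operatorname{codim}X}\bigr)=\prod_i(e_ip-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:opt}
Let $\Delta$ be irreducible, let all $k_a\geq1$, and let $p$ be any prime.

{\rm(i)} We have
\[
-r\leq\liminf_{\ell\to\infty}v_p\bigl(M(\bk)^\ell\cB(\ell\bk)\bigr)<\infty .
\]

{\rm(ii)} If $p$ is good and does not divide $\binom N{\bk}$, this lower limit is $-r$. More precisely, a subsequence of $\cB(\ell\bk)$ converges $p$-adically to
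\[
\prod_{i=1}^r\Bigl(e_i-\frac1p\Bigr).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm:int}, since $M(\ell\bk)=M(\bk)^\ell$. Given $m\geq1$, let $C\geq1$ be the constant of Theorem \ref{thm:cong}, and choose a power $q$ of $p$ with $q-1>Cp^mN$. For $j\geq1$ put $\ell=p^m(q^j-1)/(q-1)$. Then $q^j\geq C\ell N$. So Theorem \ref{thm:cong}, \eqref{eq:frob} and Lemma \ref{lm:weil} give
\begin{equation}\label{eq:power}
p^{r+\ell c_p(\bk)}\cB(\ell\bk)\equiv\omega_1^j+\dots+\omega_\beta^j\pmod{p^m}.
\end{equation}

By Newton's identities, $\beta!\,\omega_1\cdots\omega_\beta$ is an integral polynomial without constant term in the first $\beta$ power sums. Hence for some $j\leq\beta$ the right-hand side of \eqref{eq:power} has valuation at most
\[
v_p(\beta!)+\beta\,v_p\binom N{\bk}.
\]
This bound does not depend on $m$ or $q$. For every larger $m$ it applies to the left-hand side too, and $\ell\geq p^m$. This proves (i).

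In case (ii) we have $c_p(\bk)=0$, and all $\omega_i$ are units. Choose $j$ such that $\omega_i^j\equiv1\pmod{p^m}$ for all $i$. Then \eqref{eq:power} becomes $p^r\cB(\ell\bk)\equiv\prod_i(e_ip-1)\pmod{p^m}$, and we let $m\to\infty$.
\end{proof}

For $\Delta=A_1$, part (ii) is the classical fact that $1-1/p$ is a $p$-adic limit of Bernoulli numbers. Theorems \ref{thm:int} and \ref{thm:opt}, with Proposition \ref{prop:table}, apply to all the values in \cite[Theorem 4.6]{KMT3}. We state the case of Witten's own constants.

\begin{theorem}\label{thm:witten}
For every complex simple Lie algebra $\g$, the numbers $\widetilde C(2k,\g)$ defined by \eqref{eq:normal} satisfy \eqref{eq:main1}, \eqref{eq:main2} and \eqref{eq:main3}. In particular, for every prime $p$,
\[
\liminf_{k\to\infty}\frac{v_p(C_W(2k,\g))}{2k}=v_p\Bigl(\frac{2^nK(\g)}{M(\g)}\Bigr)-\frac n{p-1}.
\]
\end{theorem}

\begin{proof}
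Let $\mathbf 1=(1,\dots,1)$. By \eqref{eq:defB} and Proposition \ref{prop:table},
\[
\widetilde C(2k,\g)=(-1)^{r+kn}M(\mathbf 1)^{2k}\cB(2k\mathbf 1).
\]
For odd $\ell\geq3$ we have $\cB(\ell\mathbf 1)=0$, since a reflection changes the sign of the summand. So the lower limit in Theorem \ref{thm:opt} for $\bk=\mathbf 1$ is taken along even $\ell$. A prime $p>n$ is good and does not divide $\binom n{\mathbf 1}=n!$. The three assertions now follow from Theorems \ref{thm:int} and \ref{thm:opt}. The last formula follows from \eqref{eq:normal}, \eqref{eq:main2} and $v_p(N!)=N/(p-1)+O(\log N)$.
\end{proof}

\section{Examples}\label{sec-6}

\begin{example}
We compare Theorem \ref{thm:int} with known values. The first four below are in \cite{KMT3}, and the last is in \cite{KMT4}. In the fourth row the long coroots have exponent $2$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c|c|c}
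\Delta&\bk&\zeta_r(\bk;\Delta)/\pi^N&M(\bk)&M(\bk)|\cB(\bk)|&D_r(N)\\\hline
A_2&(2,2,2)&1/2835&1&1/42&84\\
A_3&(2,\dots,2)&23/2554051500&1&23/910&5460\\
C_2&(2,2,2,2)&1/302400&2^4&1/15&90\\
C_2&(2,4,4,2)&53/6810804000&2^4&53/455&5460\\
G_2&(2,\dots,2)&23/297904566960&2^43^6&115/91&5460
\end{array}
\]
In the last three rows $M(\bk)$ is exactly the part of the denominator of $\cB(\bk)$ supported on the bad primes.
\end{example}

\begin{example}\label{eg:A2}
Let $\Delta=A_2$, $p=2$ and $\bk=2k\mathbf 1$. The three nonzero classes $\chi$ are those of the positive coroots. Hence $\Sigma_q(\bk)=-3J$, where
\[
J=\sum_{u\in\F_q\setminus\{0,1\}}[u(1-u)]^{-2k}.
\]
For large $q$, Stickelberger's theorem shows that this Jacobi sum has valuation $2s_2(2k)-s_2(4k)=s_2(k)\geq1$. Theorem \ref{thm:cong} with $m=1$ now gives $v_2(\widetilde C(2k,A_2))\geq-1$ for every $k$. With $m=v_2(2k)$ it gives
\[
v_2(\widetilde C(2k,A_2))=s_2(k)-2\qquad\text{if }v_2(k)\geq s_2(k).
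\]
So the lower limit in \eqref{eq:main2} is $-1$, and \eqref{eq:main3} does not extend to all primes.
\end{example}

\begin{example}
Let $\Delta=C_2$, $p=2$ and $\bk=2k\mathbf 1$. Write the positive coroots as $x$, $y$, $x+y$, $x-y$. The only extremal lattice is spanned by $(x+y)/2$ and $(x-y)/2$. The classes $\chi$ with nonzero image are $x$ and $y$, so $\Sigma_q(\bk)=-2J$ with $J$ as above. Theorem \ref{thm:cong} yields
\[
v_2(\widetilde C(2k,C_2))=s_2(k)-1\qquad\text{if }v_2(k)>s_2(k).
\]
In particular, if $k\geq4$ is a power of $2$, the power of $2$ in the denominator of $\cB(2k\mathbf 1)$ is exactly $M(C_2)^{2k}=2^{4k}$.
\end{example}

\end{document}
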